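\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\def\a{\alpha}\def\g{\gamma}\def\d{\delta}\def\ld{\lambda}\def\G{\Gamma}
\def\lg{\langle}\def\rg{\rangle}\def\mz{{\mathbb Z}}
\def\su{{\sf u}}\def\sw{{\sf w}}
\def\Aut{{\rm Aut}}\def\BiCay{{\rm BiCay}}\def\mcl{{\rm MCL}}
\def\SL{{\rm SL}}\def\AGL{{\rm AGL}}
\def\f{\noindent}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill$\Box$\vspace{3mm}}

\begin{document}

\title{A short proof of the classification of\\ trivalent vertex-transitive bi-dihedrants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em bi-dihedrant} is a graph with a dihedral group of automorphisms acting semiregularly with two orbits on the vertices. In two papers, Zhang and Zhou determined the trivalent vertex-transitive bi-dihedrants that are not Cayley graphs. We give a short proof of the whole classification. It uses no computer, no result from those two papers, and no classification of dihedrants or bi-circulants. The argument works directly with the cycles left by deleting an invariant perfect matching. The arc-transitive graphs are reduced to this situation by Sylow theory.
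\end{abstract}

\section{Introduction}

This paper is concerned with deciding which trivalent vertex-transitive bi-Cayley graphs over dihedral groups are Cayley graphs.

Let $H$ be a finite group with subsets $R=R^{-1}$, $L=L^{-1}$ and $S$, where $1\notin R\cup L$. The {\em bi-Cayley graph} $\BiCay(H,R,L,S)$ is defined on two copies $H_0,H_1$ of $H$. Its edges are $\{h_0,(rh)_0\}$, $\{h_1,(lh)_1\}$ and the {\em spokes} $\{h_0,(sh)_1\}$, for $h\in H$, $r\in R$, $l\in L$, $s\in S$. It is of {\em $j$-type} if $|R|=|L|=j$, and it is a {\em bi-dihedrant} if $H$ is dihedral. After relabelling $H_1$ we may, and always do, assume that $1\in S$. For $\varphi\in\Aut(H)$, the triples $(R,L,S)^\varphi$ and $(L,R,S^{-1})^\varphi$ are called {\em equivalent} to $(R,L,S)$. Equivalent triples give isomorphic graphs.

One family of examples has a simple direct description. The {\em multi-cross ladder graph} $\mcl_{4k,2}$ has vertices $x_i^{r,s}$ $(i\in\mz_{2k};\ r,s\in\mz_2)$ and edges $\{x_{2i}^{r,s},x_{2i+1}^{r,s'}\}$ and $\{x_{2i+1}^{r,s},x_{2i+2}^{s,r}\}$. It occurs in the work of Zhou and Feng \cite{ZF8p} on non-Cayley graphs of order $8p$.

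Zhou and Feng \cite{ZF} classified the trivalent vertex-transitive bi-Cayley graphs over abelian groups. For dihedral groups, Zhang and Zhou \cite{ZZ1} settled the arc-transitive case, the $0$- and $1$-type cases, and the case in which $H_0,H_1$ are blocks of a suitable vertex-transitive group. They finished the classification in \cite{ZZ2}, with the following result.

\begin{theorem}\label{main}
Let $H=\lg a,b\mid a^n=b^2=1,\ bab=a^{-1}\rg$ with $n\geq3$, and let $\G=\BiCay(H,R,L,S)$ be connected and trivalent. Then $\G$ is vertex-transitive and non-Cayley if and only if $(R,L,S)$ is equivalent to one of the following triples.
\begin{enumerate}
\item[$(1)$] $(\{b,ba^{\ell+1}\},\{ba,ba^{\ell^2+\ell+1}\},\{1\})$, where $n\geq5$, $\ell^3+\ell^2+\ell+1\equiv0\pmod n$ and $\ell^2\not\equiv1\pmod n$.
\item[$(2)$] $(\{ba^{-\ell},ba^{\ell}\},\{a,a^{-1}\},\{1\})$, where $n=2m$, $m\geq3$ and $\ell^2\equiv-1\pmod m$. Here $\G$ is also a bi-Cayley graph over $\mz_n\times\mz_2$.
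\item[$(3)$] $(\{b,ba\},\{b,ba^{2m}\},\{1\})$, where $n=2(2m+1)$ and $m\not\equiv1\pmod3$. Here $\G\cong\mcl_{4(2m+1),2}$.
\item[$(4)$] $(\{b,ba\},\{ba^{24\ell},ba^{12\ell-1}\},\{1\})$, where $n=48\ell$ and $\ell\geq1$.
\item[$(5)$] $(\{b,ba\},\{a,a^{-1}\},\{1\})$, where $n=5$. Here $\G$ is the dodecahedron.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.3]{ZZ2} with three small corrections to the arXiv version, which is the only version we refer to. The dodecahedron has to be listed: it is a known bi-dihedrant (see \cite[Theorem~1.2]{PYZ}), and the other graphs above with $n$ odd are bipartite. In (2) the value $m=2$ has to be excluded, as it gives a Cayley graph. In (3) the subscript is $4(2m+1)$ rather than $4m$. We claim no novelty for these corrections. Nothing is lost by taking $n\geq3$, since vertex-transitive graphs on fewer than ten vertices are Cayley graphs.

The proof in \cite{ZZ2} passes through several quotients of $\G$ and a classification of non-normal trivalent Cayley graphs on dihedral groups. It also relies on \cite{ZZ1}, on the classifications in \cite{KKMW,MP}, and on {\sc Magma}. The proof below replaces all of this, and quotes only the classical results listed in Section~\ref{quoted}.

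The plan is as follows. Suppose that a vertex-transitive group containing $H$ preserves a perfect matching. If some automorphism rotates all the complementary cycles by the same amount, other than a half or a full turn, then $\G$ is a Cayley graph. This and a few similar remarks leave two configurations, treated in Sections~\ref{ladder} and~\ref{spokes}. In the first, the condition $48\mid n$ comes from a calculation with permutations of eight points. In the second, the congruences in (1) and (2) come from the action on the group of two-step rotations. Section~\ref{arc} shows that, among the vertex-transitive non-Cayley graphs, only the dodecahedron can fail to have such a matching.

Several ingredients are borrowed. The use of an invariant matching is standard; see \cite{PSV}. The division into two configurations corresponds to the division in \cite{ZZ2} according to whether $H_0,H_1$ are blocks. Lemma~\ref{tools}(1) is a general form of the centralizer argument in \cite[Section~7, Claim~3]{ZZ2}. The involution $\zeta$ in Lemma~\ref{t2} is the automorphism found in \cite[Lemma~5.1]{ZZ2}, and the non-Cayley argument in Lemma~\ref{t1} condenses the one in \cite[Section~4]{ZZ2}. Other debts are noted where they arise.

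\section{Preliminaries}

\subsection{Definitions and notation}

Throughout, $H$ and $\G$ are as in the first sentence of Theorem~\ref{main}. Thus $\G$ has $4n$ vertices and $H=\lg R\cup L\cup S\rg$. Permutations act on the right, and we identify $g\in H$ with the automorphism $h_i\mapsto(hg)_i$ of $\G$. Put $C=\lg a\rg$, call the elements of $H\setminus C$ {\em reflections}, and put $z=a^{n/2}$ if $n$ is even. Up to equivalence we may interchange $H_0$ and $H_1$, take any generator of $C$ for $a$, and take any reflection for $b$. We write $\G(v)$ for the neighbourhood of a vertex $v$. Unless arcs are mentioned, the words transitive, semiregular and regular refer to the action on vertices.

\subsection{Cayley graphs}

A graph is a Cayley graph exactly when it has a regular group of automorphisms. The following criterion is well known; compare \cite{ZFauto}.

\begin{lem}\label{swap}
If some $\varphi\in\Aut(H)$ satisfies $\varphi^2=1$, $R^\varphi=L$ and $S^\varphi=S^{-1}$, then $\G$ is a Cayley graph. Such a $\varphi$ exists if
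\begin{enumerate}
\item[$(1)$] $\G$ is of $0$-type, or
\item[$(2)$] $S\subseteq C$, $R=\{ba^x\mid x\in I\}$ and $L=\{ba^{c-x}\mid x\in I\}$ for some $I\subseteq\mz_n$ and $c\in\mz_n$.
\end{enumerate}
\end{lem}

\demo The map $h_i\mapsto(h^\varphi)_{1-i}$ is an involution in $\Aut(\G)$ normalizing $H$, and together with $H$ it generates a regular group. In (1) we have $S=\{1,x,y\}$ with $x$ a reflection. Take $\varphi=1$ if $y$ is a reflection, and conjugation by $x$ otherwise. In (2) take $a\mapsto a^{-1}$, $b\mapsto ba^c$.\qed

\subsection{Invariant perfect matchings}

Given a perfect matching $M$ of $\G$, we write $G$ for its stabilizer in $\Aut(\G)$, $F$ for the complementary $2$-factor, and $v'$ for the {\em partner} of $v$ in $M$. Call $M$ {\em admissible} if $G$ is transitive and contains $H$. In that case the cycles of $F$, or {\em $F$-cycles}, have a common length $\ld$. An automorphism {\em turns} a cycle by $j$ steps if it fixes the cycle and rotates it through $j$ steps, in either direction. By connectedness,
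\begin{equation}\label{rigid}
\mbox{a subgroup of $G$ preserving an orientation of the $F$-cycles is semiregular.}
\end{equation}

\begin{lem}\label{exist}
Let $\G$ be non-Cayley and let $H\leq X\leq\Aut(\G)$. If $X$ is transitive but not arc-transitive, then $\G$ has an admissible matching.
\end{lem}

\demo Since $X_v\neq1$ and $\G$ is connected, $X_v$ acts nontrivially on $\G(v)$. So it fixes exactly one neighbour $v'$. Then $X_v=X_{v'}$, whence $v''=v$, and the edges $\{v,v'\}$ form an $X$-invariant perfect matching.\qed

\begin{lem}\label{tools}
Let $M$ be admissible. Each of the following implies that $\G$ is a Cayley graph.
\begin{enumerate}
\item[$(1)$] Some $\tau\in G$ turns every $F$-cycle by $j$ steps, where $0<j<\ld/2$.
\item[$(2)$] Some $4$-cycle contains two edges of $M$.
\item[$(3)$] $\ld=8$, and four alternate vertices of some $F$-cycle have their partners on one $F$-cycle.
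\item[$(4)$] $\ld\in\{4,8\}$, and some element of $G$ fixes every $F$-cycle and reverses an edge of $F$.
\end{enumerate}
\end{lem}

\demo We may assume that $G$ is not regular. Then $G_v$ interchanges the two $F$-neighbours of $v$, so $G$ is transitive on the arcs of $F$.

(1) For $g\in G$, the conjugate $\tau^g$ also turns every $F$-cycle by $j$ steps. It agrees with $\tau$ or $\tau^{-1}$ at some vertex, so $\tau^g=\tau^{\pm1}$ by \eqref{rigid}. Thus $C_G(\tau)$ has index at most $2$ in $G$. It preserves the orientation given by $\tau$, so it is semiregular. As $|G|\geq8n$, it is regular.

(2) By transitivity, $v\mapsto v'$ is an automorphism of $F$. Hence $F$ consists of two cycles and $\G$ is a prism, or $F$ is one cycle and $\G$ is a M\"obius ladder. Both are Cayley graphs.

(3) By transitivity the hypothesis holds for both sets of alternate vertices of every $F$-cycle, and some $\tau\in G$ turns a given $F$-cycle by two steps. Then $\tau$ fixes each adjacent $F$-cycle and has an orbit of length $4$ on it, so turns it by two steps as well. By connectedness, (1) applies.

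(4) Each edge of $F$ is reversed by a conjugate of the given element. These conjugates generate a group that fixes every $F$-cycle and is transitive on each. So all vertices of an $F$-cycle have their partners on one $F$-cycle, and there are at most two $F$-cycles. Since $4n>8$, we have $\ld=8$, and (3) applies.\qed

\subsection{Quoted results}\label{quoted}

The results of this subsection are needed only in Section~\ref{arc}.

\begin{prop}[Tutte; see {\cite[Chapters~17, 18]{B}}]\label{tutte}
The automorphism group of a connected trivalent arc-transitive graph is regular on the $s$-arcs for some $s\leq5$, so a vertex stabilizer has order $3\cdot2^{s-1}$. If $s=5$ and the girth is at most $8$, then the graph has $30$ vertices.
\end{prop}

\begin{prop}[{\cite[Theorem~9]{L}}]\label{quot}
Let $X$ be an arc-transitive group of automorphisms of a connected trivalent graph $\G$, and let $Y\unlhd X$ have more than two orbits. Then $Y$ is semiregular, the quotient graph $\G_Y$ on the orbits of $Y$ is trivalent, and $X/Y$ acts faithfully and arc-transitively on $\G_Y$.
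\end{prop}

For such an $X$ and any $Y\unlhd X$, two elementary facts will also be used. If $Y$ has two orbits, they form a bipartition of $\G$. If $Y_v\neq1$, then $Y_v$ is transitive on $\G(v)$.

From group theory (see \cite{Hu}) we use the following. A group of order $2^i3^j$ is solvable. A group with a Sylow $p$-subgroup lying in the centre of its normalizer has a normal $p$-complement (Burnside's transfer theorem). The perfect central extensions of $A_5$ are $A_5$ and $\SL(2,5)$, and both have automorphism group $S_5$.

\section{Multi-cross ladder graphs and their double covers}\label{ladder}

This section produces families (3) and (4). It treats the $2$-type graphs in which $R$ and $L$ consist of reflections and $M$ is given by one element of each. Up to equivalence, these have the following form.

\medskip
\f{\bf Assumption I.} $R=\{b,ba^\a\}$, $L=\{ba^\g,ba^{\g+q-\a}\}$ and $S=\{1\}$, where $\a,\g,q\in\mz_n$. The matching $M$ consists of the edges given by $ba^\a\in R$ and $ba^{\g+q-\a}\in L$. The order of $\g$ in $\mz_n$ is $t$.

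\begin{theorem}\label{th-ladder}
Under Assumption {\rm I}, $M$ is admissible and $\G$ is non-Cayley if and only if either $\g=0$, $q=n/2$ and $\gcd(n/2,6)=1$, or $\g=n/2$, $q=\pm n/4$ and $48\mid n$. Up to equivalence, these are the triples $(3)$ and $(4)$ of Theorem~{\rm\ref{main}}.
\end{theorem}

The graph $\G$ is bipartite, and one part $V^+$ consists of the vertices $u_x=(a^x)_0$ and $w_x=(ba^x)_1$. Let $G^+$ be the stabilizer of $V^+$ in $G$, so that $G=G^+\lg b\rg$. Define a digraph $\Delta$ on $V^+$ by drawing arcs from $v$ to the two $F$-neighbours of $v'$:
\begin{equation}\label{arcs}
u_x\to u_{x+\a},\ w_{x+\a};\qquad w_x\to u_{x+\a-q-\g},\ w_{x+\a-q}.
\end{equation}
Since $\G$ and $M$ can be rebuilt from $\Delta$, we have $G^+=\Aut(\Delta)$. The $F$-cycle $Z_x$ through $u_x$ has length $4t$ and meets $V^+$ in $u_x,w_x,u_{x-\g},w_{x-\g},\dots$, in this order. Thus
\begin{equation}\label{partners}
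Z_x=Z_y\iff x-y\in\lg\g\rg,\qquad u_x'\in Z_{x+\a},\qquad w_x'\in Z_{x+\a-q}.
\end{equation}
We call $Z_{x+\a}$ and $Z_{x+\a-q}$ the {\em successors} of $Z_x$. This relation is $G^+$-invariant.

\begin{lem}\label{reduce}
If $M$ is admissible and $\G$ is non-Cayley, then $t\leq2$, $q$ has order $2t$, and $\g=2q$.
\end{lem}

\demo The element $a^\g$ turns every $F$-cycle by four steps, so $t\leq2$ by Lemma~\ref{tools}(1). Also $q\notin\lg\g\rg$, by Lemma~\ref{swap}(2) if $t=1$ and by Lemma~\ref{tools}(3) if $t=2$.

As $G$ is not regular, some $g\in G$ fixes $u_0$ and $u_0'$ and interchanges $u_\a$ and $w_\a$. It fixes $Z_0$ and $Z_\a$, hence also the other successor $Z_{\a-q}$ of $Z_0$, and it interchanges $Z_{2\a}$ and $Z_{2\a-q}$. The latter is a successor of $Z_{\a-q}$, so the former is too. Hence $Z_{2\a}=Z_{2\a-2q}$, that is, $2q\in\lg\g\rg$. Since $\mz_n$ has at most one involution, the lemma follows.\qed

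\f{\bf Assumption II.} In addition to Assumption I, $t\leq2$, $q$ has order $2t$, $\g=2q$, and $n=2tk$.
\medskip

This assumption is in force in the next three lemmas. By connectedness, $\a$ generates $\mz_n/\lg q\rg\cong\mz_k$. For $i\in\mz$, {\em level $i$} is the set of vertices
\[\su_j=u_{i\a+jq},\qquad \sw_j=w_{i\a+jq}\qquad(j\in\mz_{2t}).\]
The level depends only on $i$ modulo $k$, although its labelling depends on $i$. By \eqref{arcs}, the in-neighbours of $\su_j$ and $\sw_j$ lie in the preceding level, where they are
\begin{equation}\label{in}
\{\su_j,\sw_{j-1}\}\quad\mbox{and}\quad\{\su_j,\sw_{j+1}\},\quad\mbox{respectively}.
\end{equation}
So the levels are the classes of the equivalence relation generated by having a common in-neighbour or a common out-neighbour. Hence $G^+$ permutes them cyclically; let $E$ be the kernel of this action. The group $C$ is transitive on the levels, and $b$ maps the $M$-edges at level $i$ to those at level $-1-i$. Therefore
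\[E\unlhd G,\qquad G=EH,\qquad E\cap H=\lg a^q\rg.\]

\begin{lem}\label{easy}
{\rm(1)} If $k\equiv2\pmod{2t}$, then $\G$ is a Cayley graph.

\f{\rm(2)} If $k\geq5$, then $G=\Aut(\G)$.
\end{lem}

\demo (1) As $k$ is even, $\a$ is a unit, and we may take $\a=1$. Since $q=\pm k$, we have $(q-1)^2=1$ and $\g q=0$ in $\mz_n$. So Lemma~\ref{swap} applies to $\varphi:a\mapsto a^{q-1}$, $b\mapsto ba^\g$.

(2) The $F$-cycles have length at most $8$, so it suffices to show that no cycle of length at most $8$ contains an edge of $M$. Such a cycle has at most four $M$-edges. Since $k\geq5$, it must traverse equally many of them from $V^+$ and towards $V^+$. If there are four, the cycle alternates between $M$ and $F$, so all are traversed in the same sense, which is impossible. If there are two, they join the same two $F$-cycles. By \eqref{partners} we then have $t=2$, with the ends antipodal on both $F$-cycles, and the length is $10$.\qed

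\begin{lem}\label{t2}
Let $t=2$ and $k\not\equiv2\pmod4$. If $3\nmid k$, then $G=H$. If $3\mid k$, then $G$ is transitive, and it has a regular subgroup if and only if $k$ is odd. Every regular subgroup of $G$ contains $\lg z\rg$ as a normal subgroup.
\end{lem}

\demo Two distinct vertices of a level have a common in-neighbour (resp.\ out-neighbour) exactly when they are $\su_j,\sw_{j'}$ with $j-j'$ even (resp.\ odd). This colours the edges of a $K_{4,4}$ with two colours. Its group $B$ of colour-preserving automorphisms has order $2^4\cdot4=64$. An element of $E$ induces some $\pi\in B$ on each level. On the next level it induces the permutation $\theta(\pi)$ given by the action of $\pi$ on the eight pairs \eqref{in}. The map $\theta:B\to S_8$ is a homomorphism, and \eqref{in} gives the following values.
\[
\begin{array}{c|ccccc}
\pi&\iota&\xi&\eta&\zeta&\kappa\\ \hline
\su_j^{\,\pi}&\su_{j+1}&\sw_j&\sw_{j-1}&\su_j&\sw_{-j}\\
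\sw_j^{\,\pi}&\sw_{j+1}&\su_j&\su_{j+1}&\sw_{j+2}&\su_{2-j}\\ \hline
\theta(\pi)&\iota&\eta&\zeta&\xi&\kappa\iota^{-1}
\end{array}
\]
Here $\kappa$ inverts $\iota$, while $\xi,\eta,\zeta$ are involutions that commute with $\iota$ and satisfy $\xi\eta\zeta=\iota$. (These are the relations of the Pauli matrices.)

The subgroup $B_0=\theta^{-1}(B)$ contains the $32$ elements
\[\pi=\kappa^\varepsilon\sigma\iota^j\qquad(\varepsilon\in\{0,1\},\ \sigma\in\{1,\xi,\eta,\zeta\},\ j\in\mz_4).\]
It does not contain the transposition $(\su_1\,\su_3)\in B$, whose image under $\theta$ fixes $\su_0$ and sends $\su_1$ to $\sw_3$. Hence $B_0$ consists of these $32$ elements, and $\theta(B_0)=B_0$.

Write $k\a=hq$. Label $j$ in level $k$ is label $j+h$ in level $0$. So restriction to level $0$ identifies $E$ with the group of those $\pi\in B_0$ for which $\theta^k(\pi)=\iota^h\pi\iota^{-h}$. By the table, this equation says that
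\[\theta^k(\sigma)=\sigma\qquad\mbox{and}\qquad\varepsilon(k-2h)\equiv0\pmod4.\]
If $k$ is even, then $\a$ is odd, and so is $h\equiv\pm\a\pmod4$. Thus $k\not\equiv2\pmod4$ forces $\varepsilon=0$. If $3\nmid k$, it follows that $E=\lg\iota\rg=\lg a^q\rg$ and $G=H$.

Let $3\mid k$. Then $E=\lg\xi,\eta,\zeta\rg$ has order $16$, and $G$ is transitive of order $8n$ with $G_{u_0}=\lg\zeta\rg$. So the regular subgroups of $G$ are the subgroups of index $2$ avoiding $\zeta$. The non-central elements of order $4$ in $E$ generate the quaternion group $Q=\lg\xi\eta,\eta\zeta\rg$. Hence $Q\unlhd G$, and $Q\cap H=\lg z\rg$ is the centre of $Q$. Conjugation by $a^\a$ permutes the involutions $\xi,\eta,\zeta$ cyclically, so $Q$ lies in every subgroup of index $2$. Finally, $G/Q\cong H/\lg z\rg$ is dihedral of order $4k$, and its central involution is $\iota Q=\zeta Q$. A subgroup of index $2$ avoiding this involution exists if and only if $k$ is odd.\qed

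\begin{lem}\label{t1}
Let $t=1$ and let $k$ be odd. Then $\G\cong\mcl_{4k,2}$, the group $G$ is transitive, and $\G$ is a Cayley graph if and only if $3\mid k$.
\end{lem}

\demo Each level meets two $F$-cycles, of length $4$; number them $0$ and $1$. By \eqref{partners}, exactly one vertex of level $i$ lies on cycle $r$ and has its partner on cycle $s$ of the next level. Naming it $x_{2i+1}^{r,s}$ and its partner $x_{2i+2}^{s,r}$ identifies $\G$ with $\mcl_{4k,2}$. Now read the subscripts in $\xi$ and $\eta$ modulo $2$. By \eqref{in}, the permutation acting as $\xi$ on level $1$, as $\eta$ on level $2$ and trivially elsewhere preserves $\Delta$. So $G$ is transitive.

If $3\mid k$, represent $\a$ by an integer and consider the graph with parameters $(n,\a,q,\g)=(4k,\a,k,2k)$. Its quotient by $\lg a^{2k}\rg$ is $\G$, and the regular subgroup from Lemma~\ref{t2} induces a regular group on $\G$.

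Let $3\nmid k$. Then $k\geq5$, so $G=\Aut(\G)$. Suppose that $X\leq G$ is regular. Then $|X\cap E|=4$, and $X\cap G^+$ has an element $\rho$ of order $k$ that permutes the levels transitively. As $\gcd(k,6)=1$, $\rho$ centralizes $X\cap E$. Some $g\neq1$ in $X\cap E$ fixes both $F$-cycles meeting level $0$. It commutes with $\rho$, so it fixes all $F$-cycles. But $v\in V^+$ is determined by the $F$-cycles through $v$ and $v'$. Hence $g=1$, a contradiction.\qed

\f{\bf Proof of Theorem~\ref{th-ladder}}\hskip10pt The first assertion follows from Lemmas~\ref{reduce}--\ref{t1}. If $t=1$ and $k=2m+1$, then one of $\a$ and $k-\a$ is odd, and so is a unit. We may therefore take $\a=1$, which gives (3). If $t=2$ and $k=12\ell$, we may again take $\a=1$, and $q=-12\ell$ gives (4). The sign of $q$ is immaterial: since $q^2=\g q=0$, the automorphism $a\mapsto a^{q-1}$, $b\mapsto ba^\g$ carries the pair $(R,L)$ for $-q$ to the pair $(L,R)$ for $q$.\qed

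\section{Two families of bi-dihedrants with invariant spokes}\label{spokes}

This section produces families (1) and (2). Here $\G$ is of $2$-type and $M$ is the set of spokes. A walk passes between $H_0$ and $H_1$ exactly when it uses an edge of $M$, so $G$ preserves the partition $\{H_0,H_1\}$.

\begin{lem}\label{K}
Let $M$ be admissible. Suppose that $R=\{r_1,r_2\}$ consists of reflections, and that $L$ is a pair of reflections $\{l_1,l_2\}$ or a pair $\{c,c^{-1}\}\subseteq C$. Put $x=r_1r_2$, and put $y=l_1l_2$ or $y=c^2$ respectively. Then $K=\lg x\rg=\lg y\rg$ is normal in $G$. If $g\in G$ interchanges $H_0$ and $H_1$, then $x^g=y^{\pm1}$ and $y^g=x^{\pm1}$. Consequently, if $x=y^e$, then $e^2\equiv\pm1\pmod{|K|}$ and $y^{g^2}=y^{e^2}$.
\end{lem}

\demo The element $x$ turns every $F$-cycle in $H_0$ by two steps, and $y$ does the same in $H_1$. Both have order $\ld/2$, so they generate the same subgroup $K$ of $C$. By \eqref{rigid}, $K$ is the group of all elements of $G$ that turn each $F$-cycle by an even number of steps. Hence $K\unlhd G$. The only elements of $K$ that turn a cycle in $H_0$ by two steps are $x^{\pm1}$, and for $H_1$ they are $y^{\pm1}$. The rest follows.\qed

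The next graphs are the double generalized Petersen graphs, and the result is due to Zhou and Feng \cite{ZF}.

\begin{lem}\label{DP}
Let $n=2m$, $R=\{ba^{-\ell},ba^\ell\}$ and $L=\{a,a^{-1}\}$, where $\ell^2\equiv\varepsilon\pmod m$ and $\varepsilon=\pm1$. Then $\G$ is a bi-Cayley graph over $\mz_n\times\mz_2$. If $\varepsilon=1$, it is a Cayley graph. If $\varepsilon=-1$, some $\d\in G$ interchanges $1_0$ and $1_1$, and $\d^2$ interchanges the two $F$-neighbours of $1_0$.
\end{lem}

\demo Rename $b^ja^i$ as $(i,j)\in\mz_n\times\mz_2$, and put $e_0=(\ell,1)$ and $e_1=(1,0)$. Then $\G=\BiCay(\mz_n\times\mz_2,\{\pm e_0\},\{\pm e_1\},\{0\})$. This abelian group has defining relations $ne_1=0$ and $2e_0=2\ell e_1$. So $e_1\mapsto e_0$, $e_0\mapsto\varepsilon e_1$ defines an automorphism $\psi$ with $\psi^2=\varepsilon$. Take $\d:h_i\mapsto(h^\psi)_{1-i}$. If $\varepsilon=1$, then $\d$ and the translations generate a regular group.\qed

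\begin{theorem}\label{th-spokes}
If the spokes form an admissible matching and $\G$ is non-Cayley, then $(R,L,S)$ is equivalent to a triple $(1)$ or $(2)$ of Theorem~{\rm\ref{main}}.
\end{theorem}

\demo Suppose that $z\in R\cup L$. Then $\ld=4$, and the stabilizer in $H$ of each $F$-cycle has order $4$, so contains $z$. This contradicts Lemma~\ref{tools}(4). As $R\cup L$ contains a reflection, we may therefore assume that Lemma~\ref{K} applies.

Let $L=\{c,c^{-1}\}$. Then $C=\lg x,c\rg=\lg c\rg$, so we take $a=c$, and $n=2m$ with $m=|K|$. Write $x=a^{2\ell}$ and take $b=r_1a^\ell$. Then $R=\{ba^{-\ell},ba^\ell\}$ and $\ell^2\equiv\pm1\pmod m$. Lemma~\ref{DP} excludes $\ell^2\equiv1$, and we obtain (2).

Let $L=\{l_1,l_2\}$. By Lemma~\ref{swap}(2), $|K|>2$. So $x$ orients the $F$-cycles in $H_0$, and $y$ orients those in $H_1$. Colour the edges of $F$ with four distinct colours $r_1,r_2,l_1,l_2$ in the natural way. The colour-preserving elements of $G$ are just those of $H$. The oriented edge leaving $h_0$ has colour $r_2$ if $h\in C$ and colour $r_1$ otherwise, and similarly in $H_1$. Thus the colours are determined by the orientations and the bipartition of $\G$.

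Choose $g\in G$ sending $1_0$ to $1_1$. By Lemma~\ref{K} it permutes the colours, so it normalizes $H$. Hence $g$ has the form $h_i\mapsto(h^\varphi)_{1-i}$, where $\varphi\in\Aut(H)$ interchanges $R$ and $L$. By Lemma~\ref{swap}, $\varphi^2\neq1$. So, with suitable numbering,
\[\varphi:\ r_1\mapsto l_1\mapsto r_2\mapsto l_2\mapsto r_1.\]
Let $\varphi$ act on $C$ as the $\ell$th power map, and write $r_1=b$ and $l_1=bd$ with $d\in C$. Then $r_2=bd^{1+\ell}$, $l_2=bd^{1+\ell+\ell^2}$ and $d^{1+\ell+\ell^2+\ell^3}=1$. By connectedness we may take $a=d$. Since $\varphi^2$ inverts $x$, we have $\ell^2\not\equiv1\pmod n$, which forces $n\geq5$. This is (1).\qed

\begin{lem}\label{conv}
For the triples $(1)$ and $(2)$, the group $G$ is transitive and has no regular subgroup. For some prime $p\equiv1\pmod4$, $C$ has a subgroup of order $p$ that is normal in $G$. Moreover, there is $\d\in G$ such that $\d^2$ fixes $1_0$ and interchanges its two $F$-neighbours.
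\end{lem}

\demo For (2), take $\d$ from Lemma~\ref{DP}. In Lemma~\ref{K} we then have $|K|=m$ and $e=\ell$. For (1) we have $\ell^4\equiv1\pmod n$, and the automorphism $\varphi:a\mapsto a^\ell$, $b\mapsto ba$ permutes the four reflections cyclically as above. Take $\d:h_i\mapsto(h^\varphi)_{1-i}$. Here $K=\lg a^{\ell+1}\rg$ and $y=x^\ell$. As $\ell^2\not\equiv1\pmod n$, $\varphi$ is nontrivial on $K$, so $|K|>2$. As $(\ell+1)(\ell^2+1)\equiv0\pmod n$, we have $\ell^2\equiv-1\pmod{|K|}$, and $e=-\ell$.

In both cases $|K|>2$ and $e^2\equiv-1\pmod{|K|}$. So $|K|$ has a prime divisor $p\equiv1\pmod4$. Also, by Lemma~\ref{K}, no involution of $G$ interchanges $H_0$ and $H_1$. But in a regular subgroup of $G$, the element sending $1_0$ to $1_1$ would reverse a spoke, and so would be such an involution.\qed

\section{Arc-transitive trivalent bi-dihedrants}\label{arc}

The aim here is to find an admissible matching when $\G$ is arc-transitive, and to extend Lemma~\ref{conv} from $G$ to $\Aut(\G)$. We begin with a form of a known fact about solvable arc-transitive groups; compare \cite{FLZ,MMP}.

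\begin{lem}\label{solv}
Let $X\leq\Aut(\G)$ be arc-transitive and contain an involution $r$ that reverses an edge. If $X$ has a semiregular normal subgroup $T$ with $X/T$ solvable, then $\G$ is a Cayley graph.
\end{lem}

\demo Choose $T$ maximal. If it has at most two orbits, then $T$ or $T\lg r\rg$ is regular. Otherwise, let $Y/T$ be a minimal normal subgroup of $X/T$. It is abelian, and by maximality it is not semiregular on $\G_T$. So the stabilizer in $Y/T$ of a vertex $v$ of $\G_T$ is transitive on the neighbours of $v$ and fixes the orbit of $v$ pointwise. Hence $Y/T$ has two orbits, and every vertex at distance $2$ from $v$ has the same neighbours as $v$. Thus $\G_T=K_{3,3}$. If $y\in Y/T$ has order $3$ and fixes $v$, then $\lg yy^r,rT\rg\cong\mz_6$ is regular on $\G_T$. Its preimage is regular on $\G$.\qed

\f{\bf Assumption III.} $\G$ is of $1$- or $2$-type, and $A=\Aut(\G)$ is arc-transitive. A prime $p\geq5$ divides $n$, $P$ is the subgroup of order $p$ in $C$, and $N=N_A(P)$. The set of conjugates of $P$ in $A$ is $\Omega$, its size is $\nu$, and $U$ is the kernel of $A$ on $\Omega$.
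\medskip

In these types $R\cup L$ contains an involution, so $H$ contains an involution reversing an edge. Note also that a normal $p'$-subgroup of an arc-transitive group has a multiple of $p$ orbits, and so is semiregular.

\begin{lem}\label{sylow}
Under Assumption {\rm III}, $\nu\equiv1\pmod p$, and the following hold.
\begin{enumerate}
\item[$(1)$] If $N$ is arc-transitive, then $\G$ is a Cayley graph and $N_v$ is cyclic. Otherwise $\nu\in\{6,12,24,48,96\}$.
\item[$(2)$] If $\nu=p+1$, then $U$ is a $p'$-group, $N/U\leq\AGL(1,p)$, and $HU/U$ is dihedral of order $2p$.
\item[$(3)$] If $\nu=6$, then $A/U\cong A_5$ or $S_5$, the graph $\G_U$ has $10$ or $20$ vertices, and $\lg a^5\rg$ has index at most $2$ in $U$. The group $D$ generated by $\Omega$ centralizes $U$, satisfies $DU/U\cong A_5$, and is isomorphic to $A_5$ or $\SL(2,5)$.
\end{enumerate}
\end{lem}

\demo By Proposition~\ref{tutte}, $|A:H|$ divides $96$. Hence $\nu\mid96$, and $C$ contains a Sylow $p$-subgroup of $A$. As this is cyclic, $P$ fixes no other member of $\Omega$, and $\nu\equiv1\pmod p$.

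(1) An automorphism of a cyclic $p$-group that centralizes its subgroup of order $p$ has $p$-power order. So $C_A(P)$ has a normal $p$-complement $O$, by the transfer theorem, and $N/O$ is solvable. If $N$ is arc-transitive, then $O$ is semiregular and Lemma~\ref{solv} applies. Moreover $N_v\cap C_A(P)\leq O_v=1$, so $N_v$ embeds in $\Aut(P)$.

If $3\nmid\nu$, then $3$ divides $|N:H|$, and hence $|N_v|$ for each $v$. So $N_v$ is transitive on $\G(v)$. As $\G(v)$ meets both $H_0$ and $H_1$, the group $N$ is then arc-transitive. Since $\nu\neq3$, (1) follows.

(2) The group $P$ acts on $\Omega$ as the group generated by a $p$-cycle. This is self-centralizing in $S_{p+1}$, with normalizer $\AGL(1,p)$. Also $U$ contains no conjugate of $P$. The assertions follow.

(3) Here $p=5$, and $A/U$ is a $2$-transitive subgroup of $S_6$ of order $60$ or $120$. So it is isomorphic to $A_5$ or $S_5$, and $DU/U\cong A_5$. By (2), $a^5\in U$. The order $4n/|U|$ of the trivalent graph $\G_U$ is thus an even multiple of $5$ dividing $20$, and $|U:\lg a^5\rg|\leq2$. Now $P$ centralizes $\lg a^5\rg$ and $U/\lg a^5\rg$, and therefore centralizes the $5'$-group $U$. Hence so does $D$, and $D$ is a central extension of $A_5$ by a $5'$-group. Being generated by elements of order $5$, it is perfect.\qed

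\begin{theorem}\label{th-arc}
If $\G$ is arc-transitive and non-Cayley, then it has an admissible matching or is the dodecahedron.
\end{theorem}

\demo By Lemma~\ref{swap}, $\G$ is not of $0$-type. By Lemma~\ref{solv}, $A=\Aut(\G)$ is not solvable, so some prime $p\geq5$ divides $|A|$, and hence $n$. Adopt Assumption~III. Then $N$ is not arc-transitive, and $\nu\in\{6,12,24,48,96\}$. By Lemma~\ref{solv} again,
\begin{equation}\label{nosolv}
\mbox{$A$ has no normal $p'$-subgroup with solvable quotient.}
\end{equation}

\f{\bf Case 1}\ $\nu=96$.

Here $N=H$ and $s=5$ in Proposition~\ref{tutte}. As $4n\neq30$, the girth exceeds $8$. A reflection in $S$ would give a $4$-cycle, so $S\subseteq C$, and $R\cup L$ contains a reflection. If $R\cup L$ also met $C$, we could choose $r\in R$ and $l\in L$ with $lr$ a reflection. Then $(lr)^2=1$ would give a closed walk of length $8$ without backtracking. So $R\cup L$ consists of reflections. Therefore $\G$ is bipartite, and the subgroup $A^+$ of index $2$ fixing the two parts satisfies $N_{A^+}(P)=C$. By the transfer theorem $A^+$ has a normal $p$-complement, contrary to \eqref{nosolv}.

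\medskip
\f{\bf Case 2}\ $\nu\in\{12,24,48\}$.

Here $p=\nu-1\in\{11,23,47\}$. By Lemma~\ref{sylow}(2), the index $|N:CU|$ divides $\gcd(p-1,192)=2$, so $N/U$ is dihedral of order $2p$. The element $b$ acts on $\Omega$ as a product of $(p-1)/2$ transpositions, which is odd. So $PU/U$ is self-normalizing in the group of even permutations in $A/U$. That group then has a normal $p$-complement, contrary to \eqref{nosolv}.

\medskip
\f{\bf Case 3}\ $\nu=6$ and $A/U\cong S_5$.

Here $N/U=\AGL(1,5)$. If $\G_U$ has $20$ vertices, then $HU/U$ is semiregular on it. This subgroup contains all elements of prime order in $N/U$, so $N/U$ is regular. If $\G_U$ has $10$ vertices, then the vertex stabilizers are subgroups of order $12$ in $S_5$. These have no element of order $4$, so they meet $N/U$ in subgroups of order at most $2$. In either event $N$ is transitive, and Lemma~\ref{exist} gives an admissible matching.

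\medskip
\f{\bf Case 4}\ $\nu=6$ and $A/U\cong A_5$.

Now $A=DU$ induces only inner automorphisms on $D$, and $|A_v|\in\{3,6\}$. Since $A/D$ is solvable, $D$ is not semiregular, by Lemma~\ref{solv}. So $D$ has at most two orbits, and $D_v$ is transitive on $\G(v)$. The only involution of $\SL(2,5)$ is central, and would lie in the semiregular group $U$. Hence either $|D_v|=3$, or $D\cong A_5$ and $D_v$ is the normalizer of a subgroup of order $3$.

Suppose that $D$ has two orbits, and let $\{u,v\}$ be an edge. Then $\G$ is the graph on the cosets of $D_u$ and of $D_v$, two cosets being adjacent when they meet. Any two subgroups of order $3$ in $A_5$ are normalized by a common transposition of $S_5$. So an outer automorphism of $D$ fixes both $D_u$ and $D_v$. It permutes the cosets, and is therefore induced by an element of $A$, a contradiction.

Thus $D$ is arc-transitive. As $4n\neq10$, we have $|D_v|=3$, so $D$ is regular on arcs. An edge is then reversed by a non-central involution of $D$, so $D\cong A_5$. Up to conjugacy in $S_5$, there is only one way to generate $A_5$ by a subgroup of order $3$ and an involution, namely by $\lg(1\,2\,3)\rg$ and $(1\,4)(2\,5)$. So $\G$ is uniquely determined, and it is the dodecahedron with its rotation group $D$.\qed

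\begin{lem}\label{nonCay}
The triples $(1)$ and $(2)$ of Theorem~{\rm\ref{main}} give non-Cayley graphs.
\end{lem}

\demo Take $G$, $p$ and $\d$ from Lemma~\ref{conv}, and put $v=1_0$. Since $\d^2$ interchanges the $F$-neighbours of $v$, every overgroup of $G$ in $A=\Aut(\G)$ is arc-transitive or equal to $G$. As $G$ has no regular subgroup, we may adopt Assumption~III, with $G\leq N$. If $N$ were arc-transitive, then $N_v$ would induce $S_3$ on $\G(v)$, contrary to Lemma~\ref{sylow}(1). So $N=G$, and $\nu=|A_v:G_v|$ is $6$, $12$ or $24$. Since $p\equiv1\pmod4$, we get $\nu=6$ and $p=5$. Then $12\leq6|G_v|=|A_v|\leq120/10$. Thus $A_v$ has order $12$ and induces $S_3$ on $\G(v)$. It therefore has a normal subgroup $\lg w\rg$ of order $3$, which $\d^2$ inverts.

By Lemma~\ref{sylow}(3), $A/D$ has a normal cyclic Sylow $3$-subgroup. So $\lg wD\rg$ is normal of order at most $3$, and it is centralized by the square $\d^2$. It follows that $w\in D$.

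Suppose that $X\leq A$ is regular. After conjugation, $P\leq X$. As $X\not\leq G=N$, the group $X$ contains a second member of $\Omega$, and hence all six. Thus $X$ contains $w$, which fixes $v$, a contradiction.\qed

\section{Vertex-transitive trivalent bi-dihedrants}

It remains to dispose of the $1$-type graphs and to assemble the pieces.

\subsection{Graphs of $1$-type}

\begin{lem}\label{one}
If $\G$ is of $1$-type and has an admissible matching $M$, then $\G$ is a Cayley graph.
\end{lem}

\demo Write $R=\{r\}$, $L=\{l\}$ and $S=\{1,s\}$. Either $F$ is the set of spokes, or $M$ is one of the two $H$-orbits of spokes.

Let $s\in C$. By Lemma~\ref{swap}(2) and connectedness, we may assume that $r$ is a reflection and $l=z$. Then $C=\lg s,z\rg$, so $s$ has order greater than $2$. If $F$ is the set of spokes, then $s$ turns every $F$-cycle by two steps, and Lemma~\ref{tools}(1) applies. Otherwise $\ld=8$, because $rz$ has order $2$, and $z$ reverses an edge of every $F$-cycle. So Lemma~\ref{tools}(4) applies.

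Now let $s=b$. The spokes form $4$-cycles, so by Lemma~\ref{tools}(2) we may assume that these are the $F$-cycles. Their antipodal map $h_i\mapsto(bh)_i$ and the map $v\mapsto v'$ both commute with $G$. The orbits of the group generated by these two maps therefore have equal size, that is, $|\lg b,r\rg|=|\lg b,l\rg|$. A subgroup of $H$ containing $b$ is determined by its order, so both subgroups equal $H$. Thus the orbits are $H_0$ and $H_1$, and we may take $r=ba$ and $l=ba^e$ with $e$ a unit.

Let $Z_x$ be the $F$-cycle through $(a^x)_0$. It is matched to $Z_{x\pm1}$ within $H_0$ and to $Z_{x\pm e}$ within $H_1$. An element of $G$ interchanging $H_0$ and $H_1$ permutes the indices $x\in\mz_n$ so as to interchange steps $\pm1$ with steps $\pm e$. Hence it acts as $x\mapsto\pm ex+c$, and $e^2=\pm1$. If $e^2=1$, apply Lemma~\ref{swap} to $a\mapsto a^e$, $b\mapsto b$. If $e^2=-1$, let $(x,d)$ denote the vertex of $Z_x$ matched into $Z_{x+d}$, for $d\in\{\pm1,\pm e\}$. Its neighbours are $(x,\pm ed)$ and $(x+d,-d)$. So the maps $(x,d)\mapsto(e^jx+c,e^jd)$ form a regular group of automorphisms.\qed

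\subsection{Proof of Theorem~\ref{main}}

Consider first the dodecahedron. Its rotation group contains a semiregular dihedral subgroup of order $10$, so it is a bi-dihedrant. Any automorphism group of order $5$ rotates two opposite faces, and its normalizer preserves their union. A group of order $20$ has a normal subgroup of order $5$, so no such group is regular. For the same reason, the orbits of any semiregular dihedral group $H$ of order $10$ are a pair of opposite faces and the $10$-cycle between them. A generator of $C$ that turns these faces by one step turns the $10$-cycle by two steps. Hence the dodecahedron is vertex-transitive and non-Cayley, and its triples are exactly those equivalent to (5).

The triples (1) and (2) give vertex-transitive non-Cayley graphs by Lemmas~\ref{conv} and~\ref{nonCay}, and the triples (3) and (4) do so by Theorem~\ref{th-ladder}. The additional descriptions in (2) and (3) are given by Lemmas~\ref{DP} and~\ref{t1}.

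Conversely, let $\G$ be vertex-transitive and non-Cayley, and not the dodecahedron. By Lemma~\ref{exist} and Theorem~\ref{th-arc}, it has an admissible matching $M$. By Lemmas~\ref{swap} and~\ref{one}, it is of $2$-type. If $M$ is the set of spokes, Theorem~\ref{th-spokes} gives (1) or (2). Otherwise, being $H$-invariant, $M$ is given by one involution of $R$ and one of $L$. Then both $R$ and $L$ consist of involutions. If $z\in R\cup L$, there is a $4$-cycle with two edges in $M$, contrary to Lemma~\ref{tools}(2). So Assumption~I holds up to equivalence, and Theorem~\ref{th-ladder} gives (3) or (4).\qed

\end{document}
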